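# Large-data decay and $L^2$ stability of strong shocks for a parabolic–hyperbolic chemotaxis system with rough data

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

We study
$$u_t=u_{xx}+(uv)_x,\qquad v_t=u_x,\qquad x\in\mathbb R,\ t>0. \tag{1.1}$$
The constants $D,\chi>0$ of Peng and Wang [PW] have been removed by scaling. For $u_->u_+>0$ and $s>0$, the system has the viscous shock $(U,V)(x-st)$, where
$$U=u_++\frac{u_--u_+}{1+e^{\lambda x}},\qquad V=\frac{u_-+u_+-U}{s}-s,\qquad \lambda=\frac{u_--u_+}{s}. \tag{1.2}$$
Up to translation and reflection, these are all the shocks with positive end densities.

### Previous results

**Constant states.** Large Sobolev perturbations of a constant state give global solutions [GXZZ, LPZ]. Algebraic decay is known for small data [K, LZ, ZTS], and for large data whose low-frequency part is small [LPZ]; see also [MWZ]. For discontinuous data, the main theorem of [PW] assumes
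$$u_0>0,\qquad u_0-1\in L^2\cap L^4,\qquad v_0\in L^2\cap L^\infty .$$
It gives a weak solution with $u\to1$ uniformly and $v\to0$ in $L^p$ for $2<p<\infty$. It gives no uniqueness, neither endpoint $p=2,\infty$, and no rate.

**Shocks.** Shocks of any strength are stable under small perturbations of zero mass whose antiderivatives are also small [LW, JLW, PW18, PW]. Choi, Kang, Kwon and Vasseur [CKKV, CKV] removed the mass condition for sufficiently weak shocks, proving global existence and contraction up to a shift for large $H^1$ perturbations. The general theory of strong shocks [MZ] requires spectral stability and smallness in $L^1\cap H^3$. See [LL] for a recent account.

### New results

Write $\|g\|=\|g\|_{L^2}$ and $\|g\|_{p,\rm ul}=\sup_y\|g\|_{L^p[y,y+1]}$. For $p=1$ we allow measures, and $\mathcal M$ denotes the finite signed measures. A *solution* is a distributional solution of the Cauchy problem such that, for all $T$,
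$$\int_0^T\|u\|_\infty\,dt<\infty,\qquad \operatorname*{ess\,sup}_{t<T}\|v\|_{2,\rm ul}<\infty .$$
The solutions of [PW] belong to this class. Put $\Omega(t,x)=\int_0^tu(\tau,x)\,d\tau$.

**Theorem 1 (well-posedness).** Let $u_0\ge0$ be a measure, and suppose $\|u_0\|_{1,\rm ul}+\|v_0\|_{2,\rm ul}\le M$. There is a unique global solution. It satisfies $u\ge0$ and
$$\sup_{0<t\le T}\big(t^{1/2}\|u\|_\infty+\|v\|_{2,\rm ul}\big)\le C(M,T). \tag{1.3}$$
On bounded sets of data, the solution map is Lipschitz into the norm (1.3). Moreover:

(a) $v-v_0e^{-\Omega}$ is bounded on $[0,T]\times\mathbb R$. It is continuous in $x$ if $u_0$ has no atoms.

(b) If $u_0,v_0$ are bounded and continuous and $v_0\in H^1_{\rm loc}$, then $v_x-v_0'e^{-\Omega}$ is continuous in $x$.

No far-field state is required, and vacuum is allowed. Since $\Omega$ is continuous, jumps and corners of $v_0$ persist forever. This answers the persistence question in [PW]. It also disproves the numerical predictions there that $v$ becomes continuous and that $H^1$ data become smooth.

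Now let $(U,V)$ be either the shock (1.2) or a constant state $(\bar u,\bar v)$ with $\bar u>0$. Given a shift $X(t)$, taken to be zero for a constant state, set
$$w=(f,q)=(u,v)-(U,V)(x-st-X(t)),\qquad \Delta(t)=\|f\|_\infty+\|q-v_0e^{-\Omega}\|_\infty .$$
If $\Delta\to0$, then $e^{-\Omega}\le Ce^{-ct}$. For bounded $v_0$ this gives $\|w\|_\infty\le\Delta+Ce^{-ct}$. For unbounded $v_0$, part (a) shows that $v(t)$ is never bounded.

**Theorem 2 (constant states, data of any size).** Let $u_0\ge0$, $u_0-\bar u\in L^2+\mathcal M$ and $v_0-\bar v\in L^2$.

(i) $\|w(t)\|+\Delta(t)\to0$ as $t\to\infty$.

(ii) If also $u_0-\bar u\in\mathcal M$ and $v_0-\bar v\in L^1$, then
$$\|w(t)\|\le Ct^{-1/4},\qquad \Delta(t)\le Ct^{-1/2}\qquad(t\ge1).$$
If in addition $\int w(0)\ne(0,0)$, then $\|w(t)\|\ge ct^{-1/4}$ for large $t$.

Part (i) covers all data of finite relative entropy. For the data of [PW] it gives both missing endpoints. Part (ii) gives the optimal $L^2$ rate with no smallness assumption.

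**Theorem 3 (shocks of any strength, no mass condition).** For every shock (1.2) there are $\varepsilon_0,C>0$ with the following property. If $u_0\ge0$ and
$$\varepsilon:=\|u_0-U\|_{L^2+\mathcal M}+\|v_0-V\|\le\varepsilon_0,$$
then there is a shift $X$ with $X(0)=0$ such that
$$\sup_{t\ge1}\|w\|^2+\int_1^\infty\|f_x\|^2dt+\int_0^\infty\dot X^2dt\le C\varepsilon^2,\qquad \Delta(t)\to0. \tag{1.4}$$

The perturbation need not be integrable, and nothing is assumed about its antiderivative. The price is a time-dependent shift, which satisfies $X(t)=o(t^{1/2})$.

**Corollary 4 (large perturbations of shocks).** In each of the following cases, $\Delta(t)\to0$ for some shift $X$.

(a) The shock is arbitrary, and the data are $(U,V)+(f_0,q_0)(\cdot-L)$. Here $f_0,q_0\in L^2\cap L^\infty$ have any size, $f_0\ge-u_+$, and $|L|$ is sufficiently large depending on the shock and on $(f_0,q_0)$.

(b) The shock is sufficiently weak in terms of its left state, the perturbation is any element of $H^1$, and $\inf u_0>0$.

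We do not treat $u_+=0$, or general large perturbations of strong shocks.

### Methods

Theorem 2 rests on an $L^1$-type estimate for approximate Riemann invariants, whose errors are controlled by the energy dissipation. Theorem 3 uses a Lyapunov functional that measures the *fluxes* near the shock and the relative entropy far from it.

We borrow several ideas:

- the damped equation for $v$ [H, PW] and the one for $v_x$ [CKV];
- uniformly local estimates with a large radius [Z];
- compensating functions and the diffusion-wave decomposition [K, LZ];
- weights adapted to the characteristics [G];
- weighted relative entropy with a shift [CKKV].

Our flux energy is modelled on the form $\int(\phi^2/U+\psi^2)$ that [LW] applies to antiderivatives.

## 2. Proof of Theorem 1

Let $K_t$ be the heat semigroup. The unique tempered solution of $f_t=f_{xx}+n_x$, $q_t=f_x$ is
$$f=K_tf_0+\int_0^t\partial_xK_{t-\tau}n\,d\tau,\qquad q=q_0+\int_0^t\partial_xK_\tau f_0\,d\tau+\int_0^t(K_{t-\tau}-1)n\,d\tau. \tag{2.1}$$
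For bounded $t$ and $p\le p'$, we use the standard bound
$$\|\partial_x^jK_tg\|_{p',\rm ul}\le Ct^{-j/2-(1/p-1/p')/2}\|g\|_{p,\rm ul}.$$

**Local theory.** System (1.1) is (2.1) with $(f,q,n)=(u,v,uv)$. In the norm (1.3) with $T\le1$, the data terms are at most $CM$, and the bilinear terms have norm at most $CT^{1/4}$. The contraction principle gives a solution up to a time $T(M)$, with Lipschitz dependence on the data.

If two solutions agree up to time $t_0$, then (2.1) shows that $d=\int_{t_0}^{t_0+\tau}\|u_1v_1-u_2v_2\|_{2,\rm ul}\,dt$ satisfies
$$d\le C\Big(\tau^{1/4}\sup\|v_1\|_{2,\rm ul}+\int_{t_0}^{t_0+\tau}\|u_2\|_\infty dt\Big)d. \tag{2.2}$$
Taking $\tau$ small proves uniqueness.

On time intervals where $u$ is bounded, the local energy estimate for the heat equation gives $u\in L^2_tH^1_{\rm loc}$, $u_t\in L^2_tH^{-1}_{\rm loc}$ and $v_t\in L^2_tL^2_{\rm loc}$, uniformly over unit intervals in $x$. This justifies the chain rules below.

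**Positivity.** Suppose first that $u_0$ is bounded. Two iterations of (2.1) show that $u$ is bounded. Let $g=\max(-u,0)$ and $\zeta=\operatorname{sech}x$. Then
$$\frac d{dt}\int\zeta g^2+\int\zeta g_x^2\le C\int\zeta(1+v^2)g^2\le\frac12\int\zeta g_x^2+C\int\zeta g^2,$$
where the last step is Sobolev's inequality on unit intervals. Hence $g=0$.

In general, replace $u_0$ by $K_\delta u_0$. The data terms in (2.1) converge in $L^1_tL^\infty\times L^\infty_tL^2_{\rm ul}$ as $\delta\to0$, by dominated convergence. Estimate (2.2), with these terms added, gives convergence of the solutions for a short time. After that time $u$ is bounded. Thus $u\ge0$.

**Global bound.** Let $\ell=\log(1+u)$, $h=(1+u)\ell-u$ and $\zeta=\operatorname{sech}((x-y)/R)$, with $R\ge1$. Then
$$\frac d{dt}\int\zeta\Big(h+\frac{v^2}2\Big)+\int\frac{\zeta u_x^2}{1+u}=\int\frac{\zeta u_xv}{1+u}+\int\zeta''h-\int\zeta'\ell uv. \tag{2.3}$$
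Put $e(t)=R^{-1}\sup_y\int\zeta(1+h+v^2/2)\ge1$. The first two terms on the right of (2.3) are at most half the dissipation plus $CRe$.

For the last term, let $I$ be an interval of length $R$, and let $D_I=\int_Iu_x^2/(1+u)$. We have
$$\|1+u\|_{L^\infty(I)}\le Ce+C(ReD_I)^{1/2},\qquad \ell u\le C(1+h)^{1/2}(1+u)^{2/3}.$$
Therefore, for any $\delta>0$,
$$R^{-1}\int_I\ell u|v|\le Ce\,\|1+u\|_{L^\infty(I)}^{2/3}\le\delta D_I+C_\delta R^{1/2}e^2 .$$
Sum over a partition of $\mathbb R$ into such intervals, with weights $\max_I\zeta$, and take $\delta$ small. With $t_1=T(M)/2$, we get
$$e(t)\le C(M)+C\int_{t_1}^t\big(e+R^{-1/2}e^2\big)d\tau,$$
with constants independent of $R$. Given $T$, a large $R=R(M,T)$ makes $e$ bounded up to time $T$. Iterating the local theory gives global existence, (1.3) and Lipschitz dependence.

Formula (2.1) and the heat kernel bounds also give
$$\|u(t)\|_{1,\rm ul}+\|v(t)\|_{2,\rm ul}\le M\quad\Longrightarrow\quad\|u\|_{C^{1/8}([t+1,t+2]\times\mathbb R)}\le C(M). \tag{2.4}$$

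**Singularities.** If $y(t)+\int_0^tuy\,d\tau=y_0+H(t)$, then
$$y-y_0e^{-\Omega}=H(t)-\int_0^tuH\,e^{\Omega(\tau)-\Omega(t)}d\tau,\qquad |y-y_0e^{-\Omega}|\le2\sup_{\tau\le t}|H|. \tag{2.5}$$
By (2.1), this applies to $y=v$ with
$$H=\int_0^t\partial_xK_\tau u_0\,d\tau+\int_0^tK_{t-\tau}(uv)\,d\tau .$$
The second term is bounded and continuous. The first is the convolution of $u_0$ with $-\frac12\operatorname{sgn}(x)\operatorname{erfc}(|x|/2\sqrt t)$. It is bounded, and it is continuous if $u_0$ has no atoms. This proves (a).

In case (b), $H_x=u-u_0$ and $\Omega_x=v-v_0$ are bounded, so (2.5) gives $v\in L^\infty_tH^1_{\rm loc}$ locally in time. Differentiating the integral equation for $v$ and using $u_x=v_t$, we get
$$v_x+\int_0^tuv_x\,d\tau=v_0'+u-u_0-\tfrac12(v^2-v_0^2).$$
Now apply (2.5) to $y=v_x$. ∎

## 3. Two lemmas

**Lemma 5.** Let $(f,q)$ solve (2.1), have finite norm (1.3), and have data with $\|f_0\|_{1,\rm ul}+\|q_0\|_{2,\rm ul}<\infty$. Suppose $n=\alpha q+\beta f+n_0$, where $t^{1/2}\|\alpha\|_\infty+\|\beta\|_\infty\le M$ and $n_0\in L^\infty_tL^2$. Then for $Z=L^1$ or $L^2$,
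$$\sup_{t\le T}\big(t^{1/2}\|f\|_Z+\|q\|_Z\big)\le C(M,T)\Big(\|f_0\|_{Z+\mathcal M}+\|q_0\|_Z+\sup_{t\le T}\|n_0\|_Z\Big).$$

*Proof.* Regard (2.1) as a linear equation for $(f,q)$. For $T\le1$, its linear part has norm at most $CMT^{1/2}$ in the displayed norm. The same holds with $L^2_{\rm ul}$ in place of $Z$. For small $T$ the Picard iterates therefore converge in both norms, and their limit is $(f,q)$. Iterate in time. ∎

The lemma applies to the difference between a solution and an exact wave, since $uv-UV=uq+Vf$. When $Z=L^2$, the heat energy estimate then gives $w\in C_tL^2$ and $f\in L^2_tH^1$ locally in $t>0$.

Set $\mu(t)=\|f\|_\infty+\|q\|_{2,\rm ul}$.

**Lemma 6.** Suppose that $\|w(t)\|$ is bounded for large $t$, and that
$$\int_t^{t+1}\|f_x\|^2d\tau\to0,\qquad \operatorname{osc}_{[t,t+1]}X\to0 .$$
Then $\mu\to0$ and $\Delta\to0$. If $X=0$ and $\mu=O(t^{-1/2})$, then $\Delta=O(t^{-1/2})$.

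*Proof.* For $\tau\in[t,t+1]$, let $(f^*,q^*)$ be the difference between $(u,v)$ and the exact solution $(U^*,V^*)=(U,V)(x-s\tau-X(t))$. It differs from $w$ by $O(\operatorname{osc}X)$ in $H^1$. All limits below are as $t\to\infty$.

We have $\int_t^{t+1}\|f^*\|_\infty^4\le C\int_t^{t+1}\|f_x^*\|^2\to0$. By (2.4), $f^*\to0$ uniformly on $[t,t+1]\times\mathbb R$. Since $q^*_\tau=f_x^*$, also $\sup_\tau\|q^*(\tau)-q(t)\|\to0$.

The function
$$g=\int_t^{t+1}(f_x^*+V^*f^*+uq^*)\,d\tau$$
is bounded in $L^2$, and $g_x=f^*(t+1)-f^*(t)\to0$ uniformly. Hence $\|g\|_\infty\to0$. Moreover, $g-q(t)\int_t^{t+1}u\,d\tau\to0$ in $L^2_{\rm ul}$, and $u\ge c>0$ for large times. Thus $\mu\to0$.

Lipschitz dependence and (2.1) give $q^*(\tau)+\int_t^\tau uq^*=q(t)+H^*$ with $\|H^*\|_\infty\le C\mu(t)$. By (2.5), the quantity $k(t)=\|q-v_0e^{-\Omega}\|_\infty$ satisfies, for large $t$,
$$k(t+1)\le e^{-c}k(t)+C\mu(t)+C\operatorname{osc}_{[t,t+1]}X.$$
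It is locally bounded by Theorem 1(a). Both statements about $\Delta$ follow. ∎

## 4. Proof of Theorem 2

By scaling, take $\bar u=1$. Constants in this section may depend on the data. The equations are
$$f_t=f_{xx}+\bar vf_x+q_x+(fq)_x,\qquad q_t=f_x .$$

### Step 1. Entropy

Let $h_\delta(u)=(u+\delta)\log\frac{u+\delta}{1+\delta}-u+1$ and $E=\int(h_0(u)+q^2/2)$. For $t\ge1$ and $0<\delta\le1$,
$$\frac d{dt}\int\Big(h_\delta+\frac{q^2}2\Big)=-\int\frac{f_x^2-\delta f_xq}{u+\delta}\le-\frac12\int\frac{f_x^2}{u+1}+\frac\delta2\|q\|^2 .$$
Integrate in time and let $\delta\to0$. We find that $E$ is nonincreasing. By (2.4), $u$ is then bounded for $t\ge1$. Hence
$$E\asymp\|w\|^2,\qquad\int_t^\infty\|f_x\|^2d\tau\le CE(t). \tag{4.1}$$
Lemma 6 gives $\mu\to0$ and $\Delta\to0$.

### Step 2. Substitutes for derivatives

Since $q$ need not be differentiable, we use the Fourier multiplier $m=|\xi|(1+\xi^2)^{-1/2}$. With $\delta_hg=g(\cdot+h)-g$, we have
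$$\|mg\|^2=\tfrac14\int e^{-|h|}\|\delta_hg\|^2dh,\qquad\|q\,\delta_hf\|^2\le|h|(1+|h|)\|q\|_{2,\rm ul}^2\|f_x\|^2 .$$
These imply
$$\|m(fq)\|\le C\mu\,(\|mq\|+\|f_x\|). \tag{4.2}$$

Let $\Gamma=\operatorname{Re}(\overline{\hat f}\,i\xi\hat q)/(1+\xi^2)$. The equations give
$$\partial_t|\hat w|^2=-2\xi^2|\hat f|^2+2\operatorname{Re}\big(i\xi\,\widehat{fq}\;\overline{\hat f}\,\big), \tag{4.3}$$
$$\partial_t\Gamma\ge\tfrac12m^2|\hat q|^2-C\xi^2|\hat f|^2-Cm^2|\widehat{fq}|^2. \tag{4.4}$$
For a small fixed $\epsilon_1>0$, define
$$A=\int m^2(|\hat w|^2-\epsilon_1\Gamma)\,d\xi\asymp\|mw\|^2,\qquad B=\|mf_x\|^2+\|m^2q\|^2 .$$
Note that $A\le C(EB)^{1/2}$ and $\|f_x\|^2\le C(A+B)$.

Integrate (4.4) in $\xi$ and time, using (4.1), (4.2) and $\mu\to0$. For large $t$ this gives
$$\int_t^\infty A\,d\tau\le CE(t). \tag{4.5}$$
Next, (4.2)–(4.4) give $A'+cB\le C\mu^2A$ for large $t$. Together with (4.5), this shows $A\to0$. The splitting $w=(1-m^2)w+m^2w$ gives $\mu^2\le C(EA)^{1/2}+CB$. Consequently
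$$A'+cB\le CE^{1/2}A^{3/2}\qquad(t\ge t_0). \tag{4.6}$$
We fix $t_0$ so large that $\mu$ is as small as required below for $t\ge t_0$.

### Step 3. Approximate Riemann invariants

Let the orthogonal matrix $O$ diagonalize $\left(\begin{smallmatrix}\bar v&1\\1&0\end{smallmatrix}\right)$, whose eigenvalues $\lambda_1,\lambda_2$ are distinct. The smooth function $W=OK_1w$ satisfies
$$\partial_tW_i=\lambda_iW_{i,x}+\sum_jb_{ij}W_{j,xx}+Q_i(W)_x+R_i. \tag{4.7}$$
Here $b_{ij}=O_{i1}O_{j1}$, and $b_{ii}>0$ because $(0,1)$ is not an eigenvector. The $Q_i$ are quadratic forms, and
$$R_i=O_{i1}\,\partial_x\big[K_1(fq-K_1f\,K_1q)+(K_1-1)(K_1f\,K_1q)\big].$$
For each $j\ge2$,
$$\|W\|^2\le CE,\quad\|W_x\|^2\le CA,\quad\|\partial_x^jW\|^2+\|w-K_1w\|^2\le C\min(A,B).$$
Also $\|W\|_\infty\le C\min(\mu,(EA)^{1/4})$. Since $\|(K_1-1)g\|_1\le\|g_{xx}\|_1$, it follows that
$$\|R_i\|_{W^{1,1}}\le C(EB)^{1/2}.$$

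We describe the construction for $i=1$; the other case is symmetric. Put
$$\Lambda=\lambda_2-\lambda_1,\qquad P=\partial_t-\lambda_1\partial_x-b_{11}\partial_x^2,\qquad Q_1=c_1W_1^2+c_2W_1W_2+c_3W_2^2 .$$
With $\alpha=-b_{12}/\Lambda$, equation (4.7) gives, for a constant vector $l$,
$$P(W_1+\alpha W_{2,x})=\partial_x^3(l\cdot W)+Q_1(W)_x+R_1+\alpha\big(Q_2(W)_{xx}+R_{2,x}\big). \tag{4.8}$$
Let $z_1$ solve $Pz_1=\partial_x^3(l\cdot W)$ with $z_1(t_0)=0$. Define
$$\theta_1=W_1+\alpha W_{2,x}-z_1-\Lambda^{-1}(c_2W_1W_2+c_3W_2^2).$$
Define $z_2,\theta_2$ in the same way. For a small fixed $\epsilon_2>0$, set
$$\tilde A=A+\epsilon_2\|z\|^2+t^{-2},\qquad\tilde B=B+\|z_x\|^2 .$$
Since $\frac d{dt}\|z\|^2+c\|z_x\|^2\le CB$, (4.6) yields
$$\tilde A'+c\tilde B\le CE^{1/2}\tilde A^{3/2}. \tag{4.9}$$

We claim that
$$\int_{t_0}^Tt^\gamma\|z\|^2dt\le C\int_{t_0}^Tt^\gamma A\,dt\qquad\text{for }\gamma=0,\tfrac34. \tag{4.10}$$
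Indeed, $|\hat z(t)|\le C\int_{t_0}^t\xi^2e^{-c\xi^2(t-\tau)}|\widehat{W_x}(\tau)|\,d\tau$. For the part $\tau>t/2$, apply Young's inequality in time at each $\xi$. The part $\tau<t/2$ has $L^2$ norm at most $Ct^{-1}\int_{t_0}^tA^{1/2}$, and Hardy's inequality applies because $\gamma<1$.

In particular, (4.5), (4.9) and (4.10) show that $\tilde A,\tilde B\in L^1(t_0,\infty)$.

Let
$$\sigma=(E\tilde B)^{1/2}+(E\tilde A)^{3/4}+\tilde A+\tilde B,$$
and write $\equiv$ for equality up to terms of $L^1_x$ norm at most $C\sigma$. Such terms include:

- $R_i$, $R_{i,x}$ and $W_jR_i$;
- quadratic monomials in $W$ with at least two derivatives in total;
- monomials of degree at least three with at least one derivative, since $\|W\|_\infty\|W\|\|W_x\|\le C(EA)^{3/4}$.

By (4.7), $P(W_2^2)\equiv\Lambda(W_2^2)_x$ and $P(W_1W_2)\equiv\Lambda W_1W_{2,x}$. Hence (4.8) gives $P\theta_1\equiv(2c_1W_1+c_2W_2)W_{1,x}$. Moreover,
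$$\|\theta-W\|\le C(\tilde A^{1/2}+\|W\|_\infty E^{1/2}),\qquad\|(\theta-W)_x\|\le C(\tilde B^{1/2}+\|W\|_\infty A^{1/2}). \tag{4.11}$$
By Cauchy–Schwarz, we may therefore replace $W_1$ by $\theta_1$:
$$P\theta_1\equiv(2c_1\theta_1+c_2W_2)\theta_{1,x}. \tag{4.12}$$

### Step 4. The $L^1$-type estimate

For $\delta\ge0$, let
$$\Phi_\delta(y)=\sqrt{\delta^2+y^2}-\delta,\qquad N_\delta=\sum_i\int\Phi_\delta(\theta_i)\,dx.$$
We prove, with $C$ independent of $\delta$, that
$$N_\delta(t)\le CN_\delta(t_0)+C+C\int_{t_0}^t(E\tilde A)^{3/4}d\tau, \tag{4.13}$$
$$E\le C\big(\delta+(E\tilde A)^{1/4}\big)N_\delta+C\tilde A. \tag{4.14}$$
By monotone convergence it suffices to treat $\delta>0$.

*Proof of (4.13).* The function $\Phi=\Phi_\delta$ is convex, and $|\Phi'|\le1$. Let $\Psi(y)=\int_0^yy'\Phi'(y')\,dy'$, so that $|\Psi(y)|\le y^2$. Let $\varrho=1+c_2W_2/\Lambda$, which lies in $[\frac12,2]$. Multiply (4.12) by $\varrho\Phi'(\theta_1)$ and discard the nonpositive term containing $\Phi''$. This gives
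$$\frac d{dt}\int\varrho\Phi(\theta_1)\le\int\Phi(\theta_1)\big[\varrho_t-\lambda_1\varrho_x+b_{11}\varrho_{xx}-c_2(\varrho W_2)_x\big]-2c_1\int\varrho_x\Psi(\theta_1)+C\sigma .$$
By (4.7), the terms $c_2W_{2,x}$ in the bracket cancel. The bracket thus has $L^2$ norm at most $C(B^{1/2}+\|W\|_\infty A^{1/2})$, while $\|\Phi(\theta_1)\|\le C(E+\tilde A)^{1/2}$. Also
$$\int\theta_1^2|W_x|\le C\int(|W|^2+|W_x|^2+|z|^2)|W_x|\le C\sigma.$$
Hence $N_\delta(t)\le CN_\delta(t_0)+C\int_{t_0}^t\sigma$.

It remains to treat the first term of $\sigma$. By (4.9),
$$(E\tilde B)^{1/2}\le E^{1/4}\tilde A^{-3/4}\tilde B+(E\tilde A)^{3/4}\le-C_1E^{1/4}(\tilde A^{1/4})'+C(E\tilde A)^{3/4}$$
for some $C_1>0$. Since $E$ is nonincreasing, $-\int_{t_0}^tE^{1/4}(\tilde A^{1/4})'\le(E\tilde A)^{1/4}(t_0)$. This proves (4.13).

*Proof of (4.14).* We have $y^2\le(2\delta+|y|)\Phi_\delta(y)$. Where $|\theta_i|\ge|W_i|/2$, this gives $W_i^2\le C(\delta+\|W\|_\infty)\Phi_\delta(\theta_i)$. Elsewhere $|W_i|\le2|\theta_i-W_i|$. Now use (4.11) and $E\le C(\|W\|^2+A)$, and absorb the term $C\mu^2E$.

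### Step 5. Proof of (i)

Since $\tilde A$ is integrable, there are $t_n\to\infty$ with $t_n\tilde A(t_n)\to0$. Take $\delta_n=\tilde A(t_n)^{1/4}$. Hölder's inequality gives $\int_{t_0}^t\tilde A^{3/4}\le Ct^{1/4}$. By (4.13) and (4.14),
$$E(t_n)\le C\delta_nN_{\delta_n}(t_0)+C\delta_n(1+t_n^{1/4})+C\tilde A(t_n).$$
The last two terms tend to zero. So does the first, by dominated convergence, because $\delta\Phi_\delta(y)\le\min(y^2,\delta|y|)$. As $E$ is monotone, $E\to0$.

### Step 6. Proof of (ii)

Lemma 5 gives $w(t_0)\in L^1$, so $N_0(t_0)<\infty$. With $\delta=0$, (4.14) implies
$$E^{3/4}\le C\tilde A^{1/4}(1+N_0).$$
Then (4.13) becomes $N_0(t)\le C+C\int_{t_0}^t\tilde A\,(1+N_0)\,d\tau$. By Gronwall's lemma, $N_0$ is bounded. Therefore $E^3\le C\tilde A$.

Let $F(T)=\int_{t_0}^Tt^{3/4}E^3dt$. By (4.10), (4.5) and Hölder's inequality,
$$F(T)\le C+C\int_{t_0}^Tt^{3/4}A\,dt\le C+C\int_{t_0}^Tt^{-1/4}E\,dt\le C+CF(T)^{1/3}T^{1/6}.$$
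Thus $F(T)\le CT^{1/4}$. Monotonicity of $E$ gives $E(T)\le CT^{-1/2}$.

By (4.5), $\int_{t/2}^t(EA)^{1/2}\le C$. So (4.6) gives $A(t)\le CA(\tau)$ for $\tau\in[t/2,t]$. Averaging in $\tau$ gives $A(t)\le Ct^{-3/2}$. Hence
$$\|w\|_{2,\rm ul}\le C(EA)^{1/4}+CA^{1/2}\le Ct^{-1/2}.$$
Lipschitz dependence, starting at time $t-1$, gives $\mu(t)\le Ct^{-1/2}$. Lemma 6 then gives $\Delta\le Ct^{-1/2}$.

Finally, (4.3) and $|\widehat{fq}|\le Ct^{-1/2}$ give
$$|\hat w(t,\xi)|\ge e^{-t\xi^2}|\hat w(1,\xi)|-C|\xi|t^{1/2}.$$
The function $\hat w(1,\cdot)$ is continuous, and (2.1) conserves mass. If the mass is nonzero, then $|\hat w(t,\xi)|\ge c$ for $|\xi|\le ct^{-1/2}$ and $t$ large. Plancherel's theorem gives the lower bound. ∎

## 5. Proof of Theorem 3

We work in the frame moving with speed $s$. Put
$$\nu=v+s,\qquad N=V+s,\qquad S=u_-+u_+,\qquad J=u_-u_+/s.$$
The system becomes
$$u_t=G_x,\quad\nu_t=r_x,\qquad\text{where}\quad G=u_x+u\nu-J,\quad r=u+s\nu-S .$$
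Both fluxes vanish on every translate of the profile. Also $N'=-U'/s\asymp e^{-\lambda|x|}$.

In Steps 1–4 we assume that $w\in C_tH^4$ and $\|f\|_\infty\le\delta_0$, where $\delta_0$ is small and depends only on the shock. Profiles and weights are evaluated at $x-X(t)$. When estimating at a fixed time, we translate so that $X(t)=0$.

### Step 1. The shift

Fix $0\le\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$. Define $X$ by the condition $\int f\varphi=0$. Differentiation gives
$$\dot X\Big(\int U'\varphi-\int f\varphi'\Big)=\int G\varphi' .$$
For small $\delta_0$ the coefficient is bounded away from zero, so the implicit function theorem continues $X$. With $b=G/u$,
$$|\dot X|\le C\|b\|_{L^2(-1,1)}. \tag{5.1}$$

### Step 2. Two identities

Define the flux energy $\iota=\frac12(ub^2+r^2)$. From $G_t=G_{xx}+\nu G_x+ur_x$ and $r_t=G_x+sr_x$, we get
$$\iota_t=\big(bG_x+Gr+\tfrac s2r^2\big)_x-b_xG_x+\nu bG_x-\tfrac12b^2G_x .$$
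Since $u\nu=G+J-u_x$, the last three terms equal
$$-ub_x^2+\nu(ub^2)_x-\tfrac12(Jb^2+ub^3)_x.$$
Using $\nu=N+q$ and $u_x+Nu=G+J-uq$, we obtain
$$\iota_t=\Big[ubb_x+\mathcal I+ub^2\big(\tfrac b2-q\big)\Big]_x-ub_x^2-N'ub^2+q(ub^2)_x, \tag{5.2}$$
where $\mathcal I=\frac J2b^2+ubr+\frac s2r^2$.

Next let $\rho=u/U$, $\ell=\log\rho$ and $h=\rho\ell-\rho+1$. The relative entropy is $\eta=Uh+q^2/2$. We have
$$G=u\ell_x+J(\rho-1)+uq,\qquad r=U(\rho-1)+sq. \tag{5.3}$$
For fixed $X$, $\eta_t=\ell G_x+qr_x$. Substituting (5.3) and adding the contribution of the shift gives
$$\eta_t=[u\ell\ell_x+\mathcal Q]_x-u\ell_x^2+U'(\rho-1)q+\dot X\big(U'(\rho-1)+N'q\big), \tag{5.4}$$
where $\mathcal Q=Jh+u\ell q+\frac s2q^2$.

### Step 3. Comparing the two fluxes

Set
$$Y=(\sqrt U\,\ell,\ q),\qquad\mathsf T=\begin{pmatrix}J/U&\sqrt U\\ \sqrt U&s\end{pmatrix}.$$
Then $|Y|\asymp|w|$. By (5.3),
$$(\sqrt U\,b,\ r)=\mathsf TY+O(|\ell_x|+\ell^2). \tag{5.5}$$
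It follows that
$$2\mathcal Q=Y\cdot\mathsf TY+O(\delta_0|Y|^2),\qquad 2\mathcal I=Y\cdot\mathsf T^3Y+O(\delta_0|Y|^2+|\ell_x||Y|+\ell_x^2). \tag{5.6}$$

Let $\mathsf T_\pm$ be the limits of $\mathsf T$ at $\pm\infty$. Both have positive trace, and $\det\mathsf T_\pm=\pm(u_--u_+)$. In particular $\mathsf T_+$ is positive definite, so for a large constant $c_+$,
$$\mathsf T_+^3-c_+\mathsf T_+<0. \tag{5.7}$$
With $c_-=u_--u_+$, the Cayley–Hamilton theorem gives
$$\mathsf T_-^3-c_-\mathsf T_-=(\operatorname{tr}\mathsf T_-)\,\mathsf T_-^2>0. \tag{5.8}$$
These signs hold for every shock strength. They make the transition from $\iota$ to $\eta$ dissipative on both sides of the shock.

### Step 4. The Lyapunov functional

Let $0<\epsilon_1\le1$ and $0<\kappa\le\min(1,\lambda/4)$, to be chosen in that order. Define
$$\omega=e^{-\lambda|x|/2},\qquad\chi=e^{-\kappa|x|},\qquad p=1+\epsilon_1\int_{-\infty}^x\omega,\qquad p_\pm=p(\pm\infty),$$
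$$\zeta=p\chi,\qquad a=\sqrt\kappa+c_\pm p_\pm(1-\chi)\quad\text{for }\pm x\ge0 .$$
The weights $\zeta$ and $a$ are Lipschitz. Put
$$\mathcal L=\int(\zeta\iota+a\eta),\qquad\mathcal D_0=\int\big[\chi b_x^2+\omega\chi(b^2+r^2+|Y|^2)\big].$$
By (5.2) and (5.4), $\mathcal L'=T_1+T_2+T_3+T_4$, where
$$\begin{aligned}
T_1&=-\int\zeta u(b_x^2+N'b^2)-\epsilon_1\int\omega\chi(ubb_x+\mathcal I),\\
T_2&=-\int au\ell_x^2+\sum_\pm\pm\kappa\int_{\pm x>0}\chi\big[p(ubb_x+\mathcal I)-c_\pm p_\pm(u\ell\ell_x+\mathcal Q)\big],\\
T_3&=\int aU'(\rho-1)q+\dot X\int a\big(U'(\rho-1)+N'q\big),\\
T_4&=\int\zeta q(ub^2)_x-\int\zeta'ub^2\big(\tfrac b2-q\big)-\dot X\int(\zeta'\iota+a'\eta).
\end{aligned}$$
In the estimates of $T_1,T_2,T_3$, the constants do not depend on $\kappa$.

**Estimate of $T_1$.** Because $\chi$ decreases in $|x|$,
$$\chi(x)b(x)^2\le C\int_{-1}^1(b^2+b_x^2)+2|x|\int\chi b_x^2 .$$
Multiply by $\omega$ and integrate. This shows that the first term of $T_1$ is at most $-c\int(\chi b_x^2+\omega\chi b^2)$, with $c$ independent of $\epsilon_1$. Also
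$$ubb_x+\mathcal I\ge\tfrac s4r^2-C(b^2+b_x^2).$$
Fixing $\epsilon_1$ small, we get $T_1\le-c\int[\chi b_x^2+\omega\chi(b^2+r^2)]$.

To recover $Y$, use $q=(r-f)/s$ and $U''/U'=(2U-S)/s$. The identity $G=f_x+Nf+uq$ becomes
$$f_x-\frac{U''}{U'}f=g,\qquad g:=ub-\frac{ur}s+\frac{f^2}s.$$
Hence
$$f=f(0)\frac{U'}{U'(0)}+f_1,\qquad f_1(x)=\int_0^x\frac{U'(x)}{U'(y)}g(y)\,dy .$$
For $y$ between $0$ and $x$, the kernel is at most $Ce^{-\lambda|x-y|}$, and $(\omega\chi)(x)\le(\omega\chi)(y)$. Young's inequality gives $\int\omega\chi f_1^2\le C\int\omega\chi g^2$. The condition $\int f\varphi=0$ gives $|f(0)|\le C|\int f_1\varphi|$. For small $\delta_0$ we can absorb the term $f^2$ in $g$, and we obtain
$$\int\omega\chi|Y|^2\le C\int\omega\chi(b^2+r^2).$$
Therefore $T_1\le-c\mathcal D_0$.

**Estimate of $T_2$.** On $\pm x>0$ we have $|\mathsf T-\mathsf T_\pm|+|p-p_\pm|\le C\omega$. By (5.5)–(5.8) and Young's inequality, for small $\delta_0$ the bracket in $T_2$ satisfies
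$$\pm[\,\cdots]\le-c|Y|^2+C(\omega|Y|^2+b_x^2+\ell_x^2).$$
Since $a\ge\sqrt\kappa$,
$$T_2\le-(c\sqrt\kappa-C\kappa)\|\ell_x\|^2-c\kappa\int\chi|Y|^2+C\kappa\mathcal D_0 .$$

**Estimate of $T_3$.** Since $a\le\sqrt\kappa+C\kappa|x|$, we have $a|U'|\le C\sqrt\kappa\,\omega\chi$. With (5.1), this gives $|T_3|\le C\sqrt\kappa\,\mathcal D_0$.

Now fix $\kappa$ small, and allow constants to depend on it. We have shown
$$T_1+T_2+T_3\le-c\mathcal D,\qquad\mathcal D:=\mathcal D_0+\int(\ell_x^2+\chi|Y|^2).$$
Let $\beta=\sqrt\chi\,b$. By (5.1), (5.5) and $f_x=u\ell_x+U'(\rho-1)$,
$$\mathcal L\asymp\|w\|^2+\|\beta\|^2,\qquad\|\beta\|_{H^1}^2+\int\chi(\iota+\eta)+\|f_x\|^2+\dot X^2\le C\mathcal D. \tag{5.9}$$

**Estimate of $T_4$.** We use $|u_x|\le C(1+|\ell_x|)$, $|b|\le C(|\ell_x|+|Y|)$ and $|\zeta'|+|a'|\le C\chi$. The three terms of $T_4$ are bounded respectively by constants times
$$\|q\|\Big(\|\beta\|_\infty\mathcal D^{1/2}+\|\ell_x\|\,\|\beta\|\,\|\beta\|_{H^1}\Big),\qquad\|\beta\|_\infty\|\beta\|\big(\|\ell_x\|+\|Y\|\big),\qquad\|\beta\|\,\mathcal D .$$
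By (5.9), $|T_4|\le C(\mathcal L^{1/2}+\mathcal L)\mathcal D$. Hence there is $\delta_1>0$ such that
$$\mathcal L'+c\mathcal D\le0\qquad\text{whenever }\|f\|_\infty\le\delta_0\text{ and }\mathcal L\le\delta_1. \tag{5.10}$$

### Step 5. Conclusion

By Theorem 1 and Lemma 5, the unshifted perturbation at $t=1$ satisfies $\|w(1)\|+\|f(1)\|_\infty\le C\varepsilon$. Mollify it. This preserves both bounds and, for small $\varepsilon$, keeps $u(1)$ positive.

The solution with these data at $t=1$ has $w\in C_tH^4$. Indeed, (2.1) is locally solvable in $H^4$ by contraction, and
$$\|Uq+Vf+fq\|_{H^4}\le C(1+\|w\|_\infty)\|w\|_{H^4}.$$
Since $\|w\|_\infty$ is locally bounded in time by Section 2, the singular Gronwall inequality excludes blow-up in $H^4$.

Lemma 5 and the heat energy estimate give a time $t_1\in[2,3]$ with $\|f(t_1)\|_{H^1}+\|q(t_1)\|\le C\varepsilon$, uniformly in the mollification. Choose $X(t_1)=O(\varepsilon)$ so that $\int f\varphi=0$. Then $\mathcal L(t_1)\le C\varepsilon^2$ and $\|f(t_1)\|_\infty\le C\varepsilon$.

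As long as the conditions in (5.10) hold, we have $\mathcal L\le C\varepsilon^2$, and so $\|w\|\le C\varepsilon$. By (2.4), $f$ is bounded in $C^{1/8}$ by a constant depending only on the shock. Interpolation gives $\|f\|_\infty\le\delta_0/2$ if $\varepsilon_0$ is small. By continuity, (5.10) holds for all $t\ge t_1$. Thus
$$|X(3)|^2+\sup_{t\ge3}\|w\|^2+\int_3^\infty\big(\|f_x\|^2+\dot X^2\big)dt\le C\varepsilon^2. \tag{5.11}$$

Now remove the mollification. By Lemma 5, the solutions converge in $L^2$, locally uniformly in $t>1$. A subsequence of the shifts converges locally uniformly and weakly in $H^1_{\rm loc}$. So (5.11) passes to the limit.

Extend $X$ linearly to $[0,3]$ with $X(0)=0$. On $[1,3]$, the bounds in (1.4) follow from Lemma 5 and the heat energy estimate. Finally, Lemma 6 gives $\Delta\to0$. ∎

## 6. Proof of Corollary 4

**(a)** Let $v_\pm=V(\pm\infty)$. Let $(u_\pm,v_\pm)+w^\pm$ be the solution with data $(u_\pm,v_\pm)+(f_0,q_0)$, and write $w^\pm=(f^\pm,q^\pm)$. By Theorem 2(i), there is $T$ with $\|w^\pm(T)\|\le\varepsilon_0/4$. Put
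$$(u^a,v^a)=(U,V)(x-st)+w^\pm(t,x-L),\qquad\pm=\operatorname{sgn}L.$$
The difference $(f,q)=(u-u^a,v-v^a)$ has zero data. It solves (2.1) with
$$n=uq+v^af+n_0,\qquad n_0=(U-u_\pm)q^\pm+(V-v_\pm)f^\pm ,$$
where the arguments are as in the definition of $(u^a,v^a)$. The coefficients $u,v^a$ are bounded on $[0,T]$, uniformly in $L$. Since $w^\pm\in C([0,T];L^2)$, we have $\sup_{t\le T}\|n_0\|\to0$ as $L\to\pm\infty$. By Lemma 5, Theorem 3 applies from time $T$ when $|L|$ is large.

**(b)** We use [CKV, Theorem 1.1]. Under the hypotheses of (b), it provides an absolutely continuous shift with $\dot X\in L^\infty+L^1$ such that, in the notation of Section 5,
$$\sup_t\int\eta\,dx<\infty,\qquad\int_0^\infty\!\!\int u\ell_x^2\,dx\,dt<\infty .$$
By (2.4), $u$ is bounded and uniformly continuous for $t\ge1$. Hence $\|w\|$ is bounded, and $\|\rho_x\|^2$ is integrable in time. So is $\|f\|_\infty^4\le C\|\rho_x\|^2$. Since $X$ is uniformly continuous, $\|f\|_\infty\to0$. It follows that $\int_t^{t+1}\|f_x\|^2\to0$.

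It remains to control the oscillation of $X$. In the moving frame, for $0\le\tau\le1$, the equation for $u$ gives
$$f(t+\tau)-f(t)+U(\cdot-X(t+\tau))-U(\cdot-X(t))=\partial_x\int_t^{t+\tau}G .$$
The last integral is bounded in $L^2$, and $X(t+\tau)-X(t)$ is bounded. Test against $\psi((x-X(t))/R)$, where $\psi\in C_c^\infty$ equals $1$ on $[-1,1]$. For large $R$ this gives
$$\limsup_{t\to\infty}\ \sup_{0\le\tau\le1}\,(u_--u_+)|X(t+\tau)-X(t)|\le CR^{-1/2}.$$
Let $R\to\infty$ and apply Lemma 6. ∎
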